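# Which PBW degenerate flag varieties are Schubert varieties?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerulli Irelli and Lanini proved that Feigin's degenerate flag varieties of types A and C are Schubert varieties. We prove a uniform extension to weighted PBW degenerations in every Lie type, in which the ambient Kac–Moody group may be indefinite. We then determine, for every simple Lie algebra and every highest weight, whether Feigin's degenerate flag variety is a Schubert variety. When it is not, it is not even isomorphic to a torus-stable subvariety of any Kac–Moody flag variety.

## 1. Introduction

We work over $\mathbb C$. Let $\mathfrak g$ be a simple Lie algebra with positive roots $\Phi^+$, root vectors $e_\beta,f_\beta$, Weyl group $W$ and longest element $w_0$. Let $V_\lambda$ be the simple module with highest weight $\lambda=\sum m_i\omega_i$ and highest weight vector $v_\lambda$. For an element $w$ of any Weyl group, put $\operatorname{Inv}(w)=\{\beta>0:w\beta<0\}$.

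Let $d:\Phi^+\to\mathbb Z_{\ge0}$ satisfy $d_{\beta+\gamma}\le d_\beta+d_\gamma$. Giving $f_\beta$ degree $d_\beta$ defines increasing filtrations on $\mathfrak n^-$ and on $V_\lambda=U(\mathfrak n^-)v_\lambda$. Denote the associated graded objects by $\mathfrak n^d$ and $V^d_\lambda$, and put
$$\mathcal F^d_\lambda=\overline{\exp(\mathfrak n^d)[v_\lambda]}\subset\mathbb P(V_\lambda^d).$$
Adding a linear function of $\beta$ to $d$ only regrades these objects. The choice $d\equiv1$ gives Feigin's module $V^a_\lambda$ and degenerate flag variety $\mathcal F^a_\lambda$ [Fe].

### Previous results

* In types A and C, $\mathcal F^a_\lambda$ is a Schubert variety [CL]. Moreover $V_\lambda^a$ is a Demazure module, even over $\mathbb Z$ [CLL].
* The linear degenerations in the "PBW locus" are Schubert varieties, in type A [CFFFR] and in type C [BCFF].
* Enugandla, Fang, Fourier and Steinert [EFFS] treat classical types. They realise the weighted degenerations obtained by stretching the Dynkin diagram as Schubert varieties of the same classical type. They leave open the general case, where the stretched diagram is affine or indefinite.
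* Enugandla [En] treats exceptional types when a single node is added and the resulting diagram is finite or affine. His proof compares dimensions by computer.

Outside types A and C, these results concern partial abelianisations. They do not decide whether $\mathcal F^a_\lambda$ itself is a Schubert variety.

### New results

A *tail* of a Dynkin diagram is a sequence of nodes, labelled $1,\dots,r$, that forms a subdiagram of type $A_r$ in this order and in which $1,\dots,r-1$ have no neighbours outside the sequence. In particular, any single node is a tail. A *tail set* $J$ is a union of disjoint, pairwise non-adjacent tails.

Choose a tail set $J$ and integers $c_j\ge0$ for $j\in J$. Put
$$d_\beta=\begin{cases}c_j&\text{if }\beta=\alpha_i+\dots+\alpha_j\text{ is supported on a tail }(i\le j),\\0&\text{otherwise.}\end{cases}\tag{1}$$
This function is subadditive.

On each tail, let $j_1>\dots>j_q$ be the nodes with $c_j>0$. Attach to node $1$ a chain of new nodes $0,-1,\dots,1-q$, using simple bonds. Let $\tilde{\mathfrak g}\supset\mathfrak g$ be the Kac–Moody algebra of the resulting diagram. It is symmetrizable, since the diagram is a tree. Define
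$$\tau=\prod_{\text{tails}}\ \prod_{l=1}^q(s_1s_2\cdots s_{j_l}),\qquad 
\sigma=\prod_{\text{tails}}\ \prod_{l=1}^q(s_{1-l}s_{2-l}\cdots s_{j_l-l}),\qquad w=w_0\tau\sigma,$$
where $l$ increases from left to right.

On an extended tail write $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$. Then $\sigma$ permutes $\{1-q,\dots,r+1\}$. Its one-line notation is obtained from $1,2,\dots,r+1$ by inserting $1-l$ immediately after $j_l$, for each $l$.

Let $\Lambda$ be the dominant weight of $\tilde{\mathfrak g}$ with coefficient $m_i$ at each old node $i\notin J$, coefficient $m_k$ at the node $\sigma^{-1}(k)$ of an extended tail ($1\le k\le r$), and coefficient $0$ elsewhere.

**Theorem A.** *Let $\mathfrak g$ be any simple Lie algebra and let $d$ be as in (1). There is a Lie algebra isomorphism $\mathfrak n^d\cong\tilde{\mathfrak n}^+\cap w\tilde{\mathfrak n}^-$ under which, for every $\lambda$, the module $V^d_\lambda$ is isomorphic to the Demazure module $\tilde V_w(\Lambda)$. This identifies $\mathcal F^d_\lambda$ with the Schubert variety $X_w\subset\tilde G/\tilde P_\Lambda$. Moreover, $\mathcal F^d_\lambda$ is a flat degeneration of $G/P_\lambda$.*

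In types $A_n$ and $C_n$, take $J=\{1,\dots,n-1\}$ and all $c_j=1$. Adding to $d_\beta$ the coefficient of $\alpha_n$ in $\beta$ gives the constant $1$. We recover the theorem of [CL], with $\tilde{\mathfrak g}$ of type $A_{2n-1}$ or $C_{2n-1}$.

In every type, the complement of a suitable node is a tail set, so all edges can be stretched at once. For $D_4$ this gives $E_6^{(1)}$, and for $E_8$ it gives the indefinite diagram $T_{3,5,9}$. The idea of stretching is from [EFFS], and for one added node the element $w$ appears in [En].

**Theorem B.** *For $\mathfrak g$ simple and $\lambda\neq0$ dominant, the following are equivalent.*

1. *$\mathcal F^a_\lambda$ is isomorphic to a Schubert variety in a finite-dimensional partial flag variety.*
2. *The normalisation of $\mathcal F^a_\lambda$ is isomorphic to the normalisation of a projective subvariety of some Kac–Moody partial flag variety that is stable under the maximal torus.*
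3. *Either $\mathfrak g$ has type A or C (including $B_2=C_2$ and $D_3=A_3$), or $\lambda$ is a multiple of one of the following weights, in Bourbaki's numbering:*
$$B_n:\ \omega_1,\omega_n;\qquad D_n:\ \omega_1,\omega_{n-1},\omega_n;\qquad E_6:\ \omega_1,\omega_6;\qquad E_7:\ \omega_7;\qquad G_2:\ \omega_1.$$

The isomorphisms in Theorem B are abstract: they need not respect any group action or polarisation. Condition (2) covers Schubert and Richardson varieties for all generalized Cartan matrices. In particular, **the complete degenerate flag variety is a Schubert variety if and only if $\mathfrak g$ has type A or C.**

Theorem B also shows that "tail" cannot be replaced by "subdiagram of type A" in Theorem A. For $A_{n-1}\subset D_n$ and all $c_j=1$, formula (1) gives Feigin's degeneration.

## 2. A dimension identity

Let $A$ be a symmetrizable generalized Cartan matrix. In this section we identify weights that agree on all simple coroots, while roots are regarded as elements of the root lattice. Let $X_u$ be the Schubert variety in the full flag variety. Define a linear functional on the group ring of the weight lattice by $\chi_u(e^\mu)=\chi(X_u,\mathcal L(\mu))$. Let
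$$D_if=\frac{f-e^{-\alpha_i}s_if}{1-e^{-\alpha_i}}$$
be the Demazure operator. Write $D_{[a,b]}$ for the Demazure operator of the longest element of $\langle s_a,\dots,s_b\rangle$.

We use the following standard facts [Ku, Chapters 8 and 11].

* **Demazure's formula.** We have $\chi_1(e^\mu)=1$, and $\chi_{us_i}=\chi_u\circ D_i$ if $us_i>u$. Hence $\chi_u=\chi_u\circ D_i$ if $us_i<u$. For dominant $\lambda$, we have $\chi_u(e^\lambda)=\dim V_u(\lambda)$.
* **Chevalley's formula.** $X_u$ is normal, and $\mathcal L(\mu)|_{X_u}$ has divisor class $\sum\langle\mu,\beta^\vee\rangle[X_{us_\beta}]$. The sum is over the $\beta\in\operatorname{Inv}(u)$ with $\ell(us_\beta)=\ell(u)-1$.

Call $\beta$ *decomposable in* a set $S$ of roots if $\beta=p_1\beta_1+p_2\beta_2$ with $p_1,p_2>0$ and $\beta_1,\beta_2\in S\setminus\{\beta\}$. The next lemma is well known, and we include a proof.

**Lemma 2.1.** *If $\beta\in\operatorname{Inv}(u)$ and $\ell(us_\beta)=\ell(u)-1$, then $\beta$ is not decomposable in $\operatorname{Inv}(u)$.*

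*Proof.* Write $u=y_1s_iy_2$ with $\beta=y_2^{-1}\alpha_i$, where lengths add in both $y_1s_iy_2$ and $y_1y_2$. Then $\operatorname{Inv}(y_1)$ and $\operatorname{Inv}(y_2^{-1})$ are disjoint, and neither contains $\alpha_i$.

Suppose $\beta=p_1\beta_1+p_2\beta_2$ is a decomposition. Since $y_2\beta$ is simple, $y_2\beta_1$ and $y_2\beta_2$ have opposite signs. Say the first is negative. Then
$$\gamma_1=-y_2\beta_1\in\operatorname{Inv}(y_2^{-1}),\qquad\gamma_2=s_iy_2\beta_2\in\operatorname{Inv}(y_1),\qquad p_2\gamma_2-p_1\gamma_1\in\mathbb R\alpha_i.$$
So one of $\gamma_1,\gamma_2$ is a nonnegative combination of the other and $\alpha_i$. This is impossible, because an inversion of an element is never a nonnegative combination of positive non-inversions. ∎

Call $(A,J,u)$ *admissible* if $J$ is a tail set and $\operatorname{Inv}(u)=\Phi_J^+\sqcup\Psi$, where

* $\Psi$ is $W_J$-stable, and
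* every root in $\Psi$ is decomposable in $\Psi$ or is $W_J$-conjugate to a root whose support misses $J$.

**Lemma 2.2.** *If $A$ has finite type, then $(A,J,w_0)$ is admissible for every tail set $J$.*

*Proof.* The set $\Psi=\Phi^+\setminus\Phi_J^+$ is $W_J$-stable. Let $\beta\in\Psi$. After conjugating, assume $(\beta,\alpha_i)\le0$ for all $i\in J$. There is a node $a$ with $(\beta,\alpha_a)>0$, and necessarily $a\notin J$. If $\beta=\alpha_a$, we are done.

Otherwise $\gamma=\beta-\alpha_a$ is a positive root. If $\gamma\in\Psi$, then $\beta$ is decomposable. If $\gamma\in\Phi_J^+$, then $(\beta,\gamma)\le0$ and $\beta-\gamma$ is a root. Hence $\beta+\gamma$ is a root, and $2\beta=\alpha_a+(\beta+\gamma)$ gives a decomposition in $\Psi$. ∎

**Proposition 2.3.** *Let $(A,J,u)$ be admissible and let $1,\dots,j$ be one of its tails. Form $A^+$ by attaching a node $0$ to node $1$ with a simple bond. Put*
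$$z=s_0\cdots s_{j-1},\qquad u^+=u\,s_1\cdots s_j\,z,\qquad J^+=(J\setminus\{1,\dots,j\})\cup\{0,\dots,j-2\}.$$
*Write a dominant weight as $\lambda=\lambda'+\sum_{k=1}^jm_k\omega_k$, with $\lambda'$ supported off this tail, and put $\lambda^+=\lambda'+\sum_{k=1}^jm_k\omega_{k-1}$. Then:*

*(a) $(A,J\setminus\{j\},u)$ is admissible;*

*(b) $(A^+,J^+,u^+)$ is admissible;*

*(c) $\dim V_{u^+}(\lambda^+)=\dim V_u(\lambda)$.*

*Proof.* Put $u_k=us_1\cdots s_k$ and $R_k=\{\varepsilon_i-\varepsilon_{k+1}:1\le i\le k\}=\operatorname{Inv}(s_1\cdots s_k)$. Since $\Psi$ is $W_J$-stable and $u$ inverts all of $\Phi_J^+$,
$$\operatorname{Inv}(u_k)=\operatorname{Inv}(u)\setminus R_k\qquad(0\le k\le j).\tag{2}$$
A positive root $\beta_0$ whose support misses the tail is fixed by $s_1,\dots,s_{j-1}$. Its orbit under $\langle s_1,\dots,s_j\rangle$ is therefore
$$\{\beta_0\}\cup(\beta_0+pR_j),\qquad p=-\langle\beta_0,\alpha_j^\vee\rangle\ge0.\tag{3}$$

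(a) Put $J'=J\setminus\{j\}$. By (3), every indecomposable root of $\Psi$ is $W_{J'}$-conjugate to a root whose support misses $J'$. The set $\Psi$ is replaced by $\Psi\sqcup R_j$, and $R_j=W_{J'}\alpha_j$. This proves (a).

(b) The element $z^{-1}$ sends $\alpha_i$ to $\alpha_{i-1}$ for $1\le i<j$. It sends $\alpha_j$ to $\alpha_{j-1}+\alpha_j$ and fixes the other simple roots of $A$. Hence lengths add in $u^+=u_jz$, and
$$\operatorname{Inv}(u^+)=\Phi_{J^+}^+\sqcup z^{-1}\Psi\sqcup\operatorname{Inv}(z),\qquad\operatorname{Inv}(z)=W_{J^+}\alpha_{j-1}.$$
Also $z^{-1}W_{J'}z=W_{J^+}$, and $z^{-1}$ takes roots of $A$ whose support misses $J'$ to roots whose support misses $J^+$. So (b) follows from the observation made in (a).

(c) For $A$, put $\mu_1=\omega_1$ and $\mu_k=\omega_k-\omega_{k-1}$ for $2\le k\le j$. We claim that
$$\mathcal L(\mu_k)|_{X_{u_{k-1}}}\cong\mathcal O(X_{u_k})\qquad(1\le k\le j).\tag{4}$$
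Let $\beta$ occur with nonzero coefficient in Chevalley's formula. By Lemma 2.1, $\beta$ is indecomposable in $\operatorname{Inv}(u_{k-1})$, and this set contains $\Psi$ and $R_j$.

Suppose $\beta\in\Psi$. By admissibility, $\beta$ lies in an orbit (3) with $\beta_0\in\Psi$. Indecomposability forces $\beta=\beta_0$. Then $\langle\mu_k,\beta^\vee\rangle=0$, a contradiction.

So $\beta\in\Phi_J^+$, and (2) gives $\beta=\varepsilon_k-\varepsilon_l$ with $l>k$. If $l>k+1$, then $\beta=\alpha_k+(\varepsilon_{k+1}-\varepsilon_l)$ is decomposable. Thus $\beta=\alpha_k$, which occurs with coefficient $1$. This proves (4).

Put $x_k=e^{\mu_k}$ and $x_{j+1}=s_jx_j$. The reflections $s_1,\dots,s_j$ permute $x_1,\dots,x_{j+1}$ in the standard way and fix $\lambda'$. The ideal sheaf sequences given by (4) yield
$$\chi_{u_j}(f)=\chi_u(\kappa f),\qquad\kappa=\prod_{k=1}^j(1-x_k^{-1}).\tag{5}$$

Let $\nu$ be the partition with $\nu_k=m_k+\dots+m_j$ and $\nu_{j+1}=0$, and let $S_\nu$ be its Schur polynomial. Since $s_0,\dots,s_{j-2}$ are right descents of $u^+$,
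$$\chi_{u^+}=\chi_{u_j}D_0\cdots D_{j-1}D_{[0,j-2]}=\chi_{u_j}D_{[0,j-1]}.$$
Furthermore,
$$D_{[0,j-1]}e^{\lambda^+}=e^{\lambda'}S_\nu(e^{\omega_0},e^{\omega_1-\omega_0},\dots,e^{\omega_j-\omega_{j-1}}).$$
As $u_j$ does not involve $s_0$, we may set $\omega_0=0$ when applying $\chi_{u_j}$. By (5),
$$\dim V_{u^+}(\lambda^+)=\chi_u\big(e^{\lambda'}\kappa\,S_\nu(x_1,\dots,x_j,1)\big).$$
We have $\chi_u=\chi_uD_{[1,j]}$ and $D_{[1,j]}e^\lambda=e^{\lambda'}S_\nu(x_1,\dots,x_{j+1})$. So it remains to prove the following identity in independent variables:
$$D_{[1,j]}\big(\kappa\,S_\nu(x_1,\dots,x_j,1)\big)=S_\nu(x_1,\dots,x_{j+1}).\tag{6}$$

Let $a(x)=\det(x_i^{\nu_k+j+1-k})_{i,k=1}^{j+1}$ and $a_0(x)=\prod_{i<k\le j+1}(x_i-x_k)$. If $f$ is symmetric in $x_1,\dots,x_j$, then $D_{[1,j]}f$ is the sum of the translates of $f\prod_{i\le j}x_i/(x_i-x_{j+1})$ over $\mathfrak S_{j+1}/\mathfrak S_j$. For the $f$ in (6), this expression equals $a(x_1,\dots,x_j,1)/a_0(x)$. So the left side of (6) is
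$$\frac1{a_0(x)}\sum_{i=1}^{j+1}a(x)|_{x_i=1}.$$
Write $(1,\dots,1)$ as a combination of the rows of the matrix defining $a(x)$, with coefficients $b_i$. Cramer's rule gives $a(x)|_{x_i=1}=b_i\,a(x)$. The last column consists of ones, so $\sum b_i=1$. The left side of (6) is therefore $a(x)/a_0(x)=S_\nu(x)$. ∎

**Corollary 2.4.** *In the setting of Theorem A, $\dim\tilde V_w(\Lambda)=\dim V_\lambda$.*

*Proof.* Start from $(A,J,w_0)$ and process each tail from its last node to its first. Use (a) when $c_j=0$, and use (b) and (c) when $c_j>0$.

At the $l$-th use of (b), the current tail is $2-l,\dots,j_l+1-l$. The Weyl group element is multiplied on the right by $(s_{2-l}\cdots s_{j_l+1-l})z_l$, where $z_l=s_{1-l}\cdots s_{j_l-l}$. Moving the first factor to the left past $z_1\cdots z_{l-1}$ turns it into $s_1\cdots s_{j_l}$. So the final element is $w_0\tau\sigma$.

The coefficient $m_k$ ends at the node $k-\#\{l:j_l\ge k\}=\sigma^{-1}(k)$. So the final weight is $\Lambda$. ∎

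## 3. Proof of Theorem A

Let $v'\in\tilde V(\Lambda)$ be an extremal vector of weight $\sigma\Lambda$. The one-line notation of $\sigma$ shows that $\sigma^{-1}\alpha_i>0$ and $\langle\sigma\Lambda,\alpha_i^\vee\rangle=m_i$ for every old node $i$. We may therefore identify $V_\lambda$ with $U(\mathfrak g)v'$ and $v_\lambda$ with $v'$.

Each extended tail defines a special linear subalgebra of $\tilde{\mathfrak g}$, with matrix units $E_{a,b}$. The subalgebras of different tails commute. Normalise $f_\beta=E_{j+1,i}$ for a tail root $\beta=\alpha_i+\dots+\alpha_j$, and put
$$g_t=\exp\Big(\sum_{\text{tails}}\sum_lt^{c_{j_l}}E_{1-l,\,j_l+1}\Big).$$
Then $g_tv'=v'$, because $1-l$ precedes $j_l+1$ in $\sigma$.

If $\beta\in\Phi^+$ is not supported on a given tail, then $f_\beta$ commutes with the elements $E_{1-l,j_l+1}$ of that tail. Indeed, the weight of their bracket has both a positive and a negative simple root coefficient. For roots on the tail we multiply matrices. Put
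$$f'_\beta=\begin{cases}E_{1-l,\,i}&\text{if }\beta=\alpha_i+\dots+\alpha_{j_l},\\f_\beta&\text{if }d_\beta=0.\end{cases}$$
We obtain
$$\operatorname{Ad}(g_t)f_\beta=\begin{cases}t^{d_\beta}f'_\beta+f_\beta&\text{if }d_\beta>0,\\f'_\beta&\text{if }d_\beta=0.\end{cases}\tag{7}$$
Apply $\operatorname{Ad}(g_t)$ to $[f_\beta,f_\gamma]$ and compare coefficients of $t^{d_\beta+d_\gamma}$. This shows that $f_\beta\mapsto f'_\beta$ is a Lie algebra isomorphism from $\mathfrak n^d$ onto $\mathfrak m=\operatorname{span}(f'_\beta)$.

The set $\operatorname{Inv}(\tau)$ is the union of the sets $R_{j_l}$, so $\operatorname{Inv}(w_0\tau)=\{\beta\in\Phi^+:d_\beta=0\}$. Since $\sigma$ is minimal in $W\sigma$,
$$\sigma\operatorname{Inv}(w)=\{\beta\in\Phi^+:d_\beta=0\}\sqcup\bigsqcup_{\text{tails},\,l}\{\varepsilon_i-\varepsilon_{1-l}:1\le i\le j_l\}.$$
These roots are exactly the negatives of the weights of the $f'_\beta$. A lift of $w\sigma^{-1}$ therefore carries $\mathfrak m$ to $\tilde{\mathfrak n}^+\cap w\tilde{\mathfrak n}^-$. It carries $U(\mathfrak m)v'$ to $\tilde V_w(\Lambda)$, and $X'=\overline{\exp(\mathfrak m)[v']}$ to $X_w$.

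By (7), the vector $g_tf_{\beta_1}\cdots f_{\beta_p}v'$ is a polynomial in $t$ of degree at most $k=\sum d_{\beta_i}$. Its coefficient of $t^k$ is $f'_{\beta_1}\cdots f'_{\beta_p}v'$. Send a vector $x$ in the $k$-th filtration step of $V_\lambda$ to the coefficient of $t^k$ in $g_tx$. This kills the previous step, so it defines a surjection
$$V^d_\lambda\twoheadrightarrow U(\mathfrak m)v'$$
that intertwines $f_\beta$ with $f'_\beta$. By Corollary 2.4 it is an isomorphism. Taking orbit closures gives $\mathcal F^d_\lambda\cong X'\cong X_w$.

Finally, the varieties $g_tG[v']\cong G/P_\lambda$ lie in one finite-dimensional projective space. Their flat limit at $t=\infty$ contains $X'$, because
$$\lim_{t\to\infty}g_t\exp\Big(\sum a_\beta t^{-d_\beta}f_\beta\Big)v'=\exp\Big(\sum a_\beta f'_\beta\Big)v'.$$
The Hilbert function of $X'$ is $k\mapsto\dim\tilde V_w(k\Lambda)=\dim V_{k\lambda}$. So the limit and its closed subscheme $X'$ have the same Hilbert polynomial, and they are equal. ∎

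## 4. Feigin's degeneration and real roots

From now on write $v=v_\lambda$ and $P=P_\lambda$, and put
$$\lambda_\beta=\langle\lambda,\beta^\vee\rangle,\qquad\Phi_\lambda=\{\beta\in\Phi^+:\lambda_\beta>0\},\qquad N=\mathfrak g/\mathfrak p.$$
The $f_\beta$ with $\beta\in\Phi_\lambda$ form a basis of $N$. The PBW filtration is $F_k=U(\mathfrak g)_{\le k}v$, and $F_k$ is spanned by the ordered monomials of length at most $k$ in these $f_\beta$, applied to $v$. Thus $V^a_\lambda$ is a $P$-equivariant cyclic $S(N)$-module. The map $x\mapsto\exp(x)[v]$ identifies $N$ with the affine chart of $\mathcal F_\lambda^a$ where the degree zero coordinate is nonzero.

### 4.1. The implications (3)⇒(1)⇒(2) of Theorem B

The implication (1)⇒(2) is trivial. For (3)⇒(1), types A and C are covered by Theorem A.

If $\lambda$ is a multiple of a cominuscule weight $\omega_i$, every root of $\Phi_\lambda$ has $\alpha_i$-coefficient $1$. The filtration then comes from a grading, and $\mathcal F_\lambda^a\cong G/P$.

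For $(B_n,\omega_n)$ and $(G_2,\omega_1)$, use the classical inclusions $\mathfrak g\subset\mathfrak g'$, with $\mathfrak g'$ of type $D_{n+1}$ and $B_3$ respectively. Here $V_\lambda$ is a simple $\mathfrak g'$-module, the stabiliser $\mathfrak p'$ of $[v]$ is a cominuscule parabolic, and $\mathfrak g'=\mathfrak g+\mathfrak p'$. So $\mathfrak g$ and $\mathfrak g'$ define the same $F_k$ and the same $N$, and again $\mathcal F^a_\lambda\cong G/P$.

### 4.2. Newton polygons

For distinct $\beta,\gamma\in\Phi_\lambda$, put
$$\Delta(\beta,\gamma)=\operatorname{conv}\{(s,t):f_\beta^sf_\gamma^tv\ne0\text{ in }V^a_\lambda\}\subset[0,\lambda_\beta]\times[0,\lambda_\gamma].$$
Call $\beta$ and $\gamma$ *transverse* if both $f_\beta f_\gamma^{\lambda_\gamma}v$ and $f_\gamma f_\beta^{\lambda_\beta}v$ are nonzero in $V^a_\lambda$. In that case $\Delta(\beta,\gamma)$ has a horizontal edge at $(0,\lambda_\gamma)$ and a vertical edge at $(\lambda_\beta,0)$.

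In simply laced types all roots count as long.

**Lemma 4.1.** *Let $\beta,\gamma\in\Phi_\lambda$ with $\gamma$ long, and put $b=\lambda_\gamma$.*

*(a) If $(\beta,\gamma)\le0$, then $f_\beta f_\gamma^bv\ne0$ in $V_\lambda^a$. In particular, two long roots of $\Phi_\lambda$ with nonpositive inner product are transverse.*

*(b) If $\beta$ is long and $\delta=\gamma-\beta\in\Phi^+$, then $\Delta(\beta,\gamma)$ has an edge parallel to $(1,-1)$.*

*Proof.* As $\gamma$ is long, $|\langle\alpha,\gamma^\vee\rangle|\le1$ for all roots $\alpha\ne\pm\gamma$.

(a) We have $\langle\beta+b\gamma,\gamma^\vee\rangle\ge2b-1$. So an expression of $\beta+b\gamma$ as a sum of at most $b$ positive roots must consist of $\beta+\gamma$ and $b-1$ copies of $\gamma$. The relevant weight space of $F_b$ is thus spanned by $f_{\beta+\gamma}f_\gamma^{b-1}v$, and is zero if $\beta+\gamma$ is not a root.

The vector $\beta-\gamma$ is too long to be a root. Hence $\beta,\gamma$ are the simple roots of a semisimple subalgebra of rank two. The simple module that $v$ generates over it is the quotient of a Verma module by the relations $f_\beta^{\lambda_\beta+1}v=f_\gamma^{b+1}v=0$. Since $\lambda_\beta\ge1$, these relations do not affect the weight $\lambda-\beta-b\gamma$. The PBW monomials of this weight are therefore independent, and $f_\beta f_\gamma^bv\notin F_b$.

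(b) Apply $\exp(te_\delta)$ to $f_\gamma^{b+1}v=0$. This gives $(f_\gamma+tf_\beta)^{b+1}v=0$ for all $t$, so the polygon lies in the half-plane $s+t\le b$.

In $V_\lambda$ the vector $f_\gamma^bv$ is nonzero, and its weight pairs with $\delta^\vee$ to give $-\lambda_\beta<0$. So $e_\delta f_\gamma^bv$, which is a multiple of $f_\beta f_\gamma^{b-1}v$, is nonzero. Pairing weights with $\gamma^\vee$ shows that neither vector lies in $F_{b-1}$. Thus $(0,b)$ and $(1,b-1)$ both lie in the polygon. ∎

### 4.3. Consequences of condition (2)

Assume condition (2) of Theorem B for the rest of the paper. Let $\hat X$ be the normalisation of $\mathcal F^a_\lambda$. It contains $N$ as an open subset. Let $\tilde G/\tilde P\subset\mathbb P(\tilde V)$ now denote the Kac–Moody flag variety in (2), in a highest weight embedding. Let $\tilde Q$ be its root lattice and $\tilde T=\operatorname{Hom}(\tilde Q,\mathbb C^*)$. Then $\tilde T$ acts on $\hat X$, and there is a finite equivariant morphism $\rho:\hat X\to\tilde G/\tilde P$.

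We use two standard facts.

* An irreducible projective $\tilde T$-stable curve in $\tilde G/\tilde P$ joins two extremal lines of weights $\eta\ne s_\alpha\eta$, for a real root $\alpha$. Its general point has stabiliser $\ker\alpha$. (Each Bruhat cell is equivariantly a product of root groups with pairwise non-proportional roots; see [Ku, §12.1].)
* Real roots are primitive in $\tilde Q$. For real roots, $\langle\alpha,\alpha'^\vee\rangle=0$ if and only if $\langle\alpha',\alpha^\vee\rangle=0$. We then write $\alpha\perp\alpha'$.

We first align the torus actions. The tool is the scalar action on $N$, which is an action of Euler type in the sense of [FH].

**Lemma 4.2.** *After twisting the $\tilde T$-action and $\rho$ by an automorphism of $\hat X$, the torus $\tilde T$ preserves $N$ and acts on it diagonally in the basis $(f_\beta)$. It preserves each set*
$$Z_b=\{x\in N:x^{b+1}v=0\text{ in }V_\lambda^a\}.$$

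*Proof.* The torus $T\times\mathbb C^*$ acts on $\hat X$, where $T$ is the maximal torus of $G$ and $\mathbb C^*$ acts through the PBW grading. Let $\mathcal L$ be the pullback of $\mathcal O(1)$ from $\mathbb P(V^a_\lambda)$. By Sumihiro's theorem [Su], some very ample power of $\mathcal L$ is linearisable for both tori. So both map to the linear algebraic group of automorphisms preserving that power. By conjugacy of maximal tori, we may assume that their actions commute.

The origin of $N$ is an isolated $\mathbb C^*$-fixed point, and its attracting set is $N$. The connected group $\tilde T$ therefore preserves both. Its action on $N$ commutes with scalars, so it is linear. It commutes with $T$, so it is diagonal.

For $x\ne0$, the closure of the line $\mathbb Cx$ has $\mathcal L$-degree $\max\{k:x^kv\ne0\}$. The torus $\tilde T$ preserves degrees of curves, and hence preserves $Z_b$. ∎

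Let $-\psi(\beta)\in\tilde Q$ be the $\tilde T$-weight of $f_\beta\in N$.

**Lemma 4.3.**

*(a) Each $\psi(\beta)$ is a real root.*

*(b) If $\beta$ and $\gamma$ are transverse, then $\psi(\beta)\perp\psi(\gamma)$.*

*(c) In the situation of Lemma 4.1(b), $\psi(\gamma)-\psi(\beta)$ is a nonzero rational multiple of a real root.*

*Proof.* (a) The closure of $\mathbb Cf_\beta$ maps onto a $\tilde T$-stable curve, with some root $\alpha$. As $\rho$ is finite and equivariant, $\psi(\beta)\ne0$ and $\ker\psi(\beta)\subset\ker\alpha$. Thus $\alpha$ is an integer multiple of $\psi(\beta)$. Primitivity gives $\psi(\beta)=\pm\alpha$.

For (b) and (c), consider the plane $\mathbb Cf_\beta+\mathbb Cf_\gamma$. The nonzero vectors $f_\beta^sf_\gamma^tv$ have distinct weights and include $v$, $f_\beta v$ and $f_\gamma v$. So the closure of the plane, in $\mathcal F^a_\lambda$ or in $\hat X$, has as its normalisation the toric surface $\Sigma$ of the polygon $\Delta(\beta,\gamma)$.

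The induced map $\Sigma\to\mathbb P(\tilde V)$ is finite, so the pullback of $\mathcal O(1)$ is ample. It corresponds to a lattice polygon $\Delta'$ with the same normal fan as $\Delta(\beta,\gamma)$. Place the vertex belonging to $0\in N$ at $(0,0)$, and let $\mu$ be the weight of the line $\rho(0)$. By equivariance, the fixed point belonging to a vertex $(s,t)$ of $\Delta'$ maps to the extremal line of weight
$$\mu-s\psi(\beta)-t\psi(\gamma).$$
Each edge gives a $\tilde T$-stable curve. So the weights at its two ends are distinct and related by a reflection. Applied to the edge parallel to $(1,-1)$, this proves (c).

For (b), let $(a,0)$ and $(0,b)$ be the vertices of $\Delta'$ adjacent to $(0,0)$. By transversality, there is a vertical edge at $(a,0)$ and a horizontal edge from $(0,b)$ to some $(a',b)$. Convexity gives $0<a'\le a$. The reflection belonging to each horizontal edge must be $s_{\psi(\beta)}$. Therefore
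$$a=\langle\mu,\psi(\beta)^\vee\rangle,\qquad a'=\langle\mu-b\psi(\gamma),\psi(\beta)^\vee\rangle.$$
This and the symmetric argument give
$$0\le\langle\psi(\gamma),\psi(\beta)^\vee\rangle<\frac ab,\qquad0\le\langle\psi(\beta),\psi(\gamma)^\vee\rangle<\frac ba.$$
One of the two upper bounds is at most $1$. So one of these integers is zero, and hence both are. ∎

The next lemma shows that $\psi$ must also respect certain additive relations among roots.

**Lemma 4.4.** *Let $\gamma\in\Phi_\lambda$ be long. Let $\delta_1,\dots,\delta_q$ be linearly independent positive roots, no two of which sum to a root. Put*
$$\gamma_k=\gamma-\sum k_i\delta_i,\qquad K=\{k\in\mathbb Z_{\ge0}^q:\gamma_k\in\Phi_\lambda\}.$$
*Suppose that $K$ is downward closed and contains the unit vectors $\mathbf e_i$. Suppose also that $(\gamma_k,\gamma)\le0$ for all $k\in K$ with $|k|=\sum k_i\ge2$. Then $k\mapsto\psi(\gamma_k)$ is an affine function on $K$.*

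*Proof.* Put $b=\lambda_\gamma$ and $N_K=\operatorname{span}(f_{\gamma_k}:k\in K)$. In $N$ we have
$$\exp\Big(\sum t_i\operatorname{ad}e_{\delta_i}\Big)f_\gamma=\sum_{k\in K}a_kt^kf_{\gamma_k}.$$
Every $a_k$ is nonzero, because the $e_{\delta_i}$ commute and $K$ is downward closed. Let $C$ be the closure of the cone over these vectors. It is irreducible of dimension $q+1$ and contains $f_\gamma$. Since $Z_b$ is a $P$-stable cone containing $f_\gamma$, we have $C\subset Z_b\cap N_K$.

The tangent space of $Z_b\cap N_K$ at $f_\gamma$ lies in $\{y\in N_K:yf_\gamma^bv=0\}$. This space is spanned by root vectors, so Lemma 4.1(a) bounds its dimension by $q+1$. Hence $C$ is an irreducible component of $Z_b\cap N_K$. By Lemma 4.2 and the connectedness of $\tilde T$, it is $\tilde T$-stable.

The coordinates $x_k$ are generically nonzero on $C$. They satisfy $x_kx_0^{|k|-1}=a'_k\prod_ix_{\mathbf e_i}^{k_i}$ with constants $a'_k\neq0$. Comparing $\tilde T$-weights gives
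$$\psi(\gamma_k)-\psi(\gamma)=\sum_ik_i\big(\psi(\gamma-\delta_i)-\psi(\gamma)\big).\qquad∎$$

**Lemma 4.5.** *There are no long roots $\beta,\beta+\delta,\gamma,\gamma+\delta\in\Phi_\lambda$, with $\delta\in\Phi^+$, such that each of the first two has nonpositive inner product with each of the last two and*
$$\psi(\beta+\delta)-\psi(\beta)=\psi(\gamma+\delta)-\psi(\gamma).$$

*Proof.* By Lemma 4.3(c), the common difference is $k\alpha$ with $\alpha$ a real root and $k\neq0$. By Lemmas 4.1(a) and 4.3(b), the right side vanishes on $\psi(\beta)^\vee$ and $\psi(\beta+\delta)^\vee$. Thus $\alpha\perp\psi(\beta)$ and $\alpha\perp\psi(\beta+\delta)$. Pairing the left side with $\alpha^\vee$ gives $2k=0$, a contradiction. ∎

## 5. Proof of (2)⇒(3) in Theorem B

Assume that (2) holds and (3) fails. We derive a contradiction in four cases, and then check that these cases are exhaustive. In types B and F we use Bourbaki's coordinates $\varepsilon_i$ [Bo].

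**Case 1: the long roots form a system of type $D_n$ ($n\ge4$) or E, and two long roots of $\Phi_\lambda$ sum to a root.**

The two roots span an $A_2$ subsystem of the long roots. It is conjugate to the subsystem given by an edge of the Dynkin diagram of the long roots [Bo, VI.1.7]. All edges give conjugate subsystems, because two adjacent edges lie in an $A_3$. So our $A_2$ lies in a $D_4$ subsystem of long roots.

Let $\eta_0,\eta_1,\eta_2,\eta_3\in\Phi^+$ be the simple roots of this $D_4$, with $\eta_0$ central. Either $\eta_0\in\Phi_\lambda$, or at least two of $\eta_1,\eta_2,\eta_3$ lie in $\Phi_\lambda$. Otherwise no two roots of $\Phi_\lambda$ in the subsystem could sum to a root. After renumbering,
$$\beta=\eta_0+\eta_1\in\Phi_\lambda,\qquad\gamma=\eta_0+\eta_2\in\Phi_\lambda.$$
Put $\delta=\eta_3$ and $\zeta=\eta_0+\eta_1+\eta_2+\eta_3$. Apply Lemma 4.4 to $\zeta$, first with $(\eta_2,\eta_3)$ and then with $(\eta_1,\eta_3)$. Both times $K=\{0,1\}^2$, and $(\beta,\zeta)=(\gamma,\zeta)=0$. We obtain
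$$\psi(\beta+\delta)-\psi(\beta)=\psi(\zeta)-\psi(\zeta-\delta)=\psi(\gamma+\delta)-\psi(\gamma).$$
Moreover $(\beta,\gamma)=(\beta+\delta,\gamma+\delta)=0$ and $(\beta+\delta,\gamma)=(\beta,\gamma+\delta)<0$. This contradicts Lemma 4.5.

**Case 2: type $B_3$.**

Write $\lambda=\sum\ell_i\varepsilon_i$. Since (3) fails, $\ell_2>0$ and $\ell_1>\ell_3$. So the six roots $\varepsilon_i+k\varepsilon_3$, with $i=1,2$ and $k=0,\pm1$, all lie in $\Phi_\lambda$, except possibly $\varepsilon_2-\varepsilon_3$. Apply Lemma 4.4 to $\varepsilon_1+\varepsilon_3$ with $(\varepsilon_1-\varepsilon_2,\varepsilon_3)$. It shows that $\psi$ is affine on those of the six roots that lie in $\Phi_\lambda$.

If $\varepsilon_2-\varepsilon_3\in\Phi_\lambda$, this contradicts Lemma 4.5 with $\beta=\varepsilon_2-\varepsilon_3$, $\gamma=\varepsilon_2+\varepsilon_3$ and $\delta=\varepsilon_1-\varepsilon_2$.

Otherwise put $\beta=\varepsilon_1-\varepsilon_3$ and $h(\xi)=\langle\psi(\xi),\psi(\beta)^\vee\rangle$. Then $h(\beta)=2$, and transversality gives $h(\varepsilon_1+\varepsilon_3)=h(\varepsilon_2+\varepsilon_3)=0$. Since $\psi$ is affine, $h(\varepsilon_2)=h(\varepsilon_1)=1$.

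On the other hand, $\beta$ and $\varepsilon_2$ are transverse. One of the two conditions is Lemma 4.1(a). For the other, put $b=\lambda_{\varepsilon_2}$. The vector $f_\beta f_{\varepsilon_2}^bv$ is nonzero in $V_\lambda$, because $\langle\lambda-b\varepsilon_2,\beta^\vee\rangle>0$. If it lay in $F_b$, then $\beta+b\varepsilon_2$ would be a sum of at most $b$ roots of $\Phi_\lambda$. Each of them would have $\varepsilon_2$-coefficient $1$. No such root has negative $\varepsilon_3$-coefficient, so this is impossible.

Lemma 4.3(b) now gives $h(\varepsilon_2)=0$, a contradiction.

**Case 3: type $G_2$.**

Since (3) fails, the long simple root $\alpha_2$ lies in $\Phi_\lambda$. Put $\gamma=3\alpha_1+\alpha_2$, so that $\langle\gamma-k\alpha_1,\gamma^\vee\rangle=2-k$. By Lemma 4.4 with $\delta_1=\alpha_1$, the four integers
$$\langle\psi(\gamma-k\alpha_1),\psi(\gamma)^\vee\rangle,\qquad k=0,1,2,3,$$
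form an arithmetic progression. The first is $2$. The last is $0$, because $\alpha_2$ and $\gamma$ are transverse. This is impossible.

**Case 4: type $F_4$ and $\lambda=m\omega_4=m\varepsilon_1$.**

Here $\Phi_\lambda$ consists of $\varepsilon_1$, the roots $\varepsilon_1\pm\varepsilon_j$, and the eight roots $\frac12(\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4)$. Call the last eight *spin roots*. Put $\zeta=\frac12(\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4)$ and $\zeta'=\varepsilon_1-\zeta$.

We claim that $\zeta$ is transverse to $\zeta'$ and to each $\varepsilon_1-\varepsilon_j$. Let $\beta$ be one of these four roots, so that $\lambda_\beta=\lambda_\zeta=m$.

First take $m=1$. We must show that $f_\zeta f_\beta v\ne0$ in $V^a_{\omega_4}$. For $\beta=\varepsilon_1-\varepsilon_j$ this is Lemma 4.1(a). For $\beta=\zeta'$, note that the zero weight space of the $26$-dimensional module $V_{\omega_4}^a$ has dimension $2$. It is spanned by $f_{\varepsilon_1}v$ and the vectors $f_\xi f_{\varepsilon_1-\xi}v$, with $\xi$ a spin root. So one of the latter is nonzero. The Weyl group of $P$ is transitive on the spin roots, so all of them are nonzero.

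For general $m$, the inclusion $V_{m\omega_4}\subset V_{\omega_4}^{\otimes m}$ induces an $S(N)$-linear map $V^a_{m\omega_4}\to(V_{\omega_4}^a)^{\otimes m}$. It sends $f_\zeta^mf_\beta^mv$ to $(m!)^2(f_\zeta f_\beta v)^{\otimes m}\ne0$. This proves the claim.

Now let $j\in\{2,3,4\}$, and let $\xi$ be a spin root with positive $\varepsilon_j$-coefficient. Apply Lemma 4.4 to $\gamma=\varepsilon_1+\varepsilon_j$ with $(\varepsilon_j,\gamma-\xi)$. The roots $\gamma_k$ for $k\in K$ are $\gamma,\ \varepsilon_1,\ \varepsilon_1-\varepsilon_j,\ \xi,\ \xi-\varepsilon_j$. The two with $|k|=2$ are orthogonal to $\gamma$. We obtain
$$\psi(\xi)-\psi(\xi-\varepsilon_j)=\psi(\varepsilon_1)-\psi(\varepsilon_1-\varepsilon_j).$$
Passing from $\zeta$ to $\zeta'$ by changing three signs gives
$$\psi(\zeta)-\psi(\zeta')=3\psi(\varepsilon_1)-\sum_{j=2}^4\psi(\varepsilon_1-\varepsilon_j).$$
Pair this with $\psi(\zeta)^\vee$. By the claim and Lemma 4.3(b), we get $2=3\langle\psi(\varepsilon_1),\psi(\zeta)^\vee\rangle$, which is impossible.

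**The cases are exhaustive.** Apart from $B_3$ and $G_2$, the types to consider are $B_n$ and $D_n$ with $n\ge4$, the types E, and $F_4$. In each of them the long roots form a system of type D or E of full rank.

Suppose Case 1 does not apply. Then the parabolic that $\lambda$ defines in the long root system has abelian nilradical. So $\lambda$ is proportional to a cominuscule fundamental weight of that system.

* In types D and E, these are the weights listed in (3).
* In type $B_n$, the dominant ones are $\omega_1$ and $\omega_n$, also listed in (3).
* In type $F_4$, they are short roots. The only dominant one is $\omega_4$, which is Case 4.

This completes the proof of Theorem B. ∎

## References

[BCFF] M. Boos, G. Cerulli Irelli, X. Fang, G. Fourier, *Linear degenerate symplectic flag varieties: symmetric degenerations and PBW locus*, arXiv:2405.02739.

[Bo] N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 4–6*, Springer, 2002.

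[CFFFR] G. Cerulli Irelli, X. Fang, E. Feigin, G. Fourier, M. Reineke, *Linear degenerations of flag varieties*, Math. Z. 287 (2017), 615–654.

[CL] G. Cerulli Irelli, M. Lanini, *Degenerate flag varieties of type A and C are Schubert varieties*, Int. Math. Res. Not. 2015, no. 15, 6353–6374.

[CLL] G. Cerulli Irelli, M. Lanini, P. Littelmann, *Degenerate flag varieties and Schubert varieties: a characteristic free approach*, Pacific J. Math. 284 (2016), 283–308.

[EFFS] S. V. Enugandla, X. Fang, G. Fourier, C. Steinert, *Dynkin abelianisations of flag varieties*, arXiv:2404.05277.

[En] S. V. Enugandla, *Dynkin abelianisations of Lie algebras of exceptional type*, arXiv:2211.15170.

[Fe] E. Feigin, *$\mathbb G_a^M$ degeneration of flag varieties*, Selecta Math. 18 (2012), 513–537.

[FH] B. Fu, J.-M. Hwang, *Euler-symmetric projective varieties*, arXiv:1707.06764.

[Ku] S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Progr. Math. 204, Birkhäuser, 2002.

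[Su] H. Sumihiro, *Equivariant completion*, J. Math. Kyoto Univ. 14 (1974), 1–28.
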